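\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amsthm}

\def\RR{{\mathbb R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the sharp isoperimetric bound\\ for convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Montenegro's sharp lower bound on the Minkowski measure of a
subset of a convex body with a log-concave probability measure. The proof covers every set size,
dimension and norm, and quotes only Borell's basic facts about log-concave measures. The version
for two sets at positive distance is also recovered.
\end{abstract}

\section{Introduction} \label{sec:intro}

A convex body cannot be cut into two large pieces by a small surface. Dyer and Frieze \cite{DF}
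and Lov\'asz and Simonovits \cite{LS} gave bounds of this kind in terms of the diameter, which are
optimal for pieces of equal size. Montenegro \cite{Mon} found the optimal bound for pieces of any size.

To state it, fix a norm $\|\cdot\|$ on $\RR^n$, in which all distances and diameters are measured.
Let $S_h=\{y:\dist(y,S)\leq h\}$. The generalized Minkowski measure of $S$ is
$\mu^+(S)=\liminf_{h\to0^+}\mu(S_h\setminus S)/h$.

\begin{theorem}[Montenegro] \label{thm:main}
If $\mu$ is a log-concave probability measure on a convex body $K\subset\RR^n$, and $S\subset K$
is measurable with $0<\mu(S)\leq1/2$, then
$$
(\diam K)\,\mu^+(S)\geq\mu(S)\,G(1/\mu(S))\ .
$$
Here $G(2)=2$, and for $0<x<1/2$,
\begin{equation} \label{eqn:G}
G(1/x)=\frac{\gamma^2e^\gamma}{e^\gamma(\gamma-1)+1}\ ,
\quad\text{with $\gamma>0$ the unique root of}\quad
x=\frac{e^\gamma(\gamma-1)+1}{(e^\gamma-1)^2}\ .
\end{equation}
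The bound cannot be improved for any choice of set size, diameter, dimension and norm.
\end{theorem}

Our proof rests on one observation. A log-concave probability density on $[0,1]$ is at least
$x\,G(1/x)$ throughout an interval of mass at least $1-x$. Such an interval meets every set of mass
greater than $x$. It must therefore cross the gap between any two such sets, and this single
crossing already gives the sharp constant. The shape of the sets plays no role. Since the
observation applies to every log-concave density, a crude reduction to a segment is enough, and we
prove one by solving two linear equations in three unknowns.

The original proof quotes a variant of the Localization Lemma of \cite{LS}. It then reduces many
intervals to one, replaces the density by an exponential, and shrinks the gap by means of a power
series inequality. The bound has since appeared in more general settings. Milman
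\cite[Corollary 1.4, Case 7]{Mil} proved it on weighted Riemannian manifolds, using the regularity
theory of isoperimetric minimizers. Needle decompositions built from optimal transport
\cite{CM,Kla,Oht} give another approach, which extends to Finsler metrics. The shortest route we
know from the literature combines Fradelizi and Gu\'edon's classification of extreme log-concave
measures \cite{FG1} with Bobkov's theorem that half-lines solve the one-dimensional isoperimetric
problem \cite{Bob}. Our proof uses none of these results. It does not identify the extreme
measures, and it never compares a set with a half-line.

Several of the ideas have earlier sources. Lemma \ref{lem:segment} is a weak form of localization,
and we do not claim it as new. Proving localization through an extremal measure, and counting the
admissible perturbations of that measure, are due to Fradelizi and Gu\'edon \cite{FG1,FG2}.
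Reweighting by affine functions also underlies Eldan's stochastic localization \cite{Eld}. It is
standard that decreasing rearrangement preserves log-concavity; see \cite{MNR} for its use together
with localization in an entropy problem. The comparison with a tangent exponential is the
one-dimensional case of the volume comparison used in \cite{Mil}, where the bound is also written as
an infimum equivalent to (\ref{eqn:I}) below. What we add is the single-crossing argument, which
lets these elementary pieces form a complete proof.

Section \ref{sec:proof} contains the whole proof of Theorem \ref{thm:main}, including sharpness.
Section \ref{sec:separated} is a supplement on sets at positive distance, and Section
\ref{sec:remarks} notes a limitation of the method.

\section{The Proof} \label{sec:proof}

A function $\rho\geq0$ is {\em log-concave} if $\log\rho$ is concave, the value $-\infty$ being
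allowed. A Borel probability measure $\nu$ on $\RR^n$ is log-concave if
$\nu(tA+(1-t)B)\geq\nu(A)^t\nu(B)^{1-t}$ for all compact $A,B$ and $0<t<1$. We use two standard
facts of Borell \cite{Bor1,Bor2}.
\begin{itemize}
\item A probability measure is log-concave if and only if it is a point mass or has a log-concave
density with respect to Lebesgue measure on the affine hull of its support.
\item Weak limits of log-concave probability measures are log-concave. In particular, those
supported in a compact set $K$ form a weakly compact set.
\end{itemize}

We work with the function
\begin{equation} \label{eqn:I}
I(x)=\inf_{\gamma\in\RR}\frac{1-x+xe^\gamma}{Z(\gamma)}\ ,
\qquad\text{where}\quad Z(\gamma)=\int_0^1e^{\gamma r}\,dr\ .
\end{equation}
Lemma \ref{lem:formula}, at the end of this section, checks by differentiation that $I$ is positive,
continuous and equal to $x\,G(1/x)$ on $(0,1/2]$.

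The first step moves the measure onto a segment.

\begin{lemma} \label{lem:segment}
Let $\mu$ be a log-concave probability measure on $K$, and let $A,B\subset K$ be closed. Some
log-concave probability measure $\nu$, supported on a segment or point of $K$, satisfies
$\nu(A)\geq\mu(A)$ and $\nu(B)\geq\mu(B)$.
\end{lemma}

\begin{proof}
Since $A$ and $B$ are closed,
$$
\Phi(\nu)=\min\{\nu(A)-\mu(A),\ \nu(B)-\mu(B)\}
$$
is upper semi-continuous on the compact set of log-concave probability measures on $K$. Its
maximizers thus form a nonempty compact set. Choose a maximizer $\nu$ whose barycenter has the
largest Euclidean length. Then $\Phi(\nu)\geq\Phi(\mu)=0$, and it remains to show that the affine
hull $E$ of the support of $\nu$ has dimension at most one.

If not, the affine functions on $E$ form a space of dimension at least three, so some nonzero affine
$\ell$ satisfies
$$
\int\ell\,d\nu=0\qquad\text{and}\qquad\int_A\ell\,d\nu=\int_B\ell\,d\nu\ .
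$$
Scale $\ell$ so that $|\ell|<1$ on $K\cap E$. Positive affine functions are log-concave, so
$\nu_\pm=(1\pm\ell)\,\nu$ are log-concave probability measures. They satisfy
$\Phi(\nu_\pm)=\Phi(\nu)\pm\int_A\ell\,d\nu$, which forces both to be maximizers. Their barycenters
are distinct, because $\ell$ takes the values $\pm\int\ell^2\,d\nu\neq0$ there, and their midpoint is
the barycenter of $\nu$. One of them therefore has greater Euclidean length than that of $\nu$, a
contradiction.
\end{proof}

The second step is the observation from the introduction.

\begin{lemma} \label{lem:level}
Let $\rho$ be a log-concave probability density vanishing outside $[0,1]$, and let $0<x\leq1/2$.
Then the interval $\{\rho\geq I(x)\}$ has mass at least $1-x$.
\end{lemma}

\begin{proof}
For $s\geq0$ put
\begin{equation} \label{eqn:sigma}
\sigma(s)=\sup_u\,\min\{\rho(u),\rho(u+s)\}\ .
\end{equation}
The minimum is log-concave in $(u,s)$, so $\sigma$ is log-concave. Also, $\sigma(s)>c$ exactly when
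the interval $\{\rho>c\}$ contains two points at distance $s$. Hence $\sigma$ is the decreasing
rearrangement of $\rho$: it is non-increasing, it vanishes for $s>1$, and its level sets have the
same lengths as those of $\rho$. These lengths determine the mass in question, so it suffices to
prove the lemma for $\sigma$.

Choose $t$ with $\int_0^t\sigma=1-x$. It lies in the interior of the support, so $\log\sigma$ has a
supporting line there. That is, $\sigma(s)\leq\sigma(t)\,e^{\gamma(t-s)}$ for some $\gamma$ and all
$s$. Substituting $r=t-s$ in the first integral below and $r=1+t-s$ in the second, we get
\begin{equation} \label{eqn:tangent}
(1-x)+xe^\gamma
\leq\sigma(t)\left(\int_0^te^{\gamma(t-s)}\,ds+\int_t^1e^{\gamma(1+t-s)}\,ds\right)
=\sigma(t)\,Z(\gamma)\ .
\end{equation}
Thus $\sigma\geq\sigma(t)\geq I(x)$ on $[0,t]$, which has mass $1-x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
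Scaling the norm does not change $(\diam K)\,\mu^+(S)$, so assume $\diam K=1$. Fix $0<x<\mu(S)$ and
$h>0$. We claim that
\begin{equation} \label{eqn:claim}
\mu(S_h\setminus S)\geq\min\{1/2-x,\ h\,I(x)\}\ .
\end{equation}
Dividing by $h$, letting $h\to0^+$ and then $x\to\mu(S)$ gives the inequality of the theorem.

Let $A$ be the closure of $S$ and let $B=\{y\in K:\dist(y,S)\geq h\}$. These closed sets are at least
$h$ apart, and $K\setminus(S\cup B)\subset S_h\setminus S$. If $\mu(B)\leq x$, then
$\mu(S_h\setminus S)\geq1/2-x$.

Otherwise the measure $\nu$ of Lemma \ref{lem:segment} gives mass greater than $x$ to both $A$ and
$B$. In particular it is not a point mass. Identify its segment isometrically with a subinterval of
$[0,1]$, and let $\rho$ be its density. By Lemma \ref{lem:level}, the interval $\{\rho\geq I(x)\}$
contains a point of $A$ and a point of $B$. Between them lies an open interval which misses $A\cup B$
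and has one endpoint in each set. Its length is at least $h$, and so
$$
\mu(S_h\setminus S)\geq1-\mu(A)-\mu(B)\geq1-\nu(A)-\nu(B)\geq h\,I(x)\ .
$$
This proves (\ref{eqn:claim}).

For sharpness we adapt the thin cylinders of \cite{Mon} to the given norm. Fix $x\in(0,1/2]$ and let
$\gamma$ attain the infimum in (\ref{eqn:I}). Let $\sigma$ be the probability density on $[0,1]$
proportional to $e^{-\gamma s}$, and choose $t$ with $\int_t^1\sigma=x$. Then (\ref{eqn:tangent}) is
an equality, so $\sigma(t)=I(x)$. Take a unit vector $v$ and a linear functional $\theta$ of norm one
with $\theta(v)=1$, and set
$$
K=\{sv+z:\ 0\leq s\leq1,\ \theta(z)=0,\ \|z\|\leq\epsilon\}\ ,\qquad S=K\cap\{\theta\geq t\}\ .
$$
Let $\mu$ have density proportional to $e^{-\gamma\theta}$ on $K$, so that $\theta$ has density
$\sigma$. Since $S_h\cap K=K\cap\{\theta\geq t-h\}$, we have $\mu(S)=x$ and $\mu^+(S)=I(x)$. Also
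$1\leq\diam K\leq1+2\epsilon$, so $(\diam K)\,\mu^+(S)\to I(x)$ as $\epsilon\to0^+$. Dilating the
example gives any prescribed diameter without changing this product.
\end{proof}

\begin{lemma} \label{lem:formula}
The root in (\ref{eqn:G}) exists and is unique. For $x\in(0,1/2]$ the infimum in (\ref{eqn:I}) is
attained and equals $x\,G(1/x)$, which is positive and continuous in $x$.
\end{lemma}

\begin{proof}
The quotient in (\ref{eqn:I}) is $\gamma x+\beta(\gamma)$, where
$\beta(\gamma)=1/Z(\gamma)=\gamma/(e^\gamma-1)$. The function $\beta$ is strictly convex, because
$\beta(2u)=u\coth u-u$ has second derivative $2(u\coth u-1)/\sinh^2u>0$ for $u\neq0$. Hence
$$
-\beta'(\gamma)=\frac{e^\gamma(\gamma-1)+1}{(e^\gamma-1)^2}
$$
decreases strictly, from $1/2$ at $\gamma=0$ to $0$ as $\gamma\to\infty$. The equation
$x=-\beta'(\gamma)$ therefore has a unique root $\gamma\geq0$, which depends continuously on $x$ and
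gives the minimum. If $x=1/2$ the minimum is $\beta(0)=1$. Otherwise it is
$\gamma x+\beta(\gamma)=\gamma^2e^\gamma/(e^\gamma-1)^2=x\,G(1/x)$.
\end{proof}

\section{Separated Sets} \label{sec:separated}

Montenegro derives Theorem \ref{thm:main} from an inequality for sets at a fixed distance. We did not
need that inequality, but it follows from the same argument with a secant in place of the tangent.
The secant comparison is the one used in \cite{Mon}. A single crossing again suffices, and convexity
replaces the power series estimate.

\begin{theorem}[Montenegro] \label{thm:separated}
Let $\mu$ and $K$ be as in Theorem \ref{thm:main}. If $A,B\subset K$ are closed,
$\dist(A,B)\geq h>0$ and $0<\mu(A)\leq\mu(B)$, then
$$
\frac{\diam K-h}{h}\,\mu(K\setminus(A\cup B))\geq\mu(A)\,G\left(\frac{\mu(A)+\mu(B)}{\mu(A)}\right)\ .
$$
\end{theorem}

\begin{proof}
Assume $\diam K=1$. By Lemma \ref{lem:formula} the right side is $J(\mu(A),\mu(B))$, where
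$J(a,b)=\inf_\gamma\,(ae^\gamma+b)/Z(\gamma)$. The function $J$ is non-decreasing in each variable,
and it is symmetric because $Z(-\gamma)=e^{-\gamma}Z(\gamma)$. By Lemma \ref{lem:segment} we may
therefore suppose that $\mu$ has a log-concave density $\rho$ on $[0,1]$, relabeling the sets if
necessary so that $a=\mu(A)\leq b=\mu(B)$.

Let $\sigma$ be the rearrangement (\ref{eqn:sigma}), choose $t$ with $\int_0^t\sigma=b$, and put
$w=\int_t^{t+h}\sigma$. Within the interval $\{\rho>0\}$, the set $B$ occupies length at least $t$, a
gap between $A$ and $B$ occupies length at least $h$, and $A$ occupies positive length. Hence
$c=\sigma(t+h)>0$. Take an interval $W$ of length $t+h$ with
$\{\rho>c\}\subset W\subset\{\rho\geq c\}$. The decreasing rearrangement of $\rho$ on $W$ is $\sigma$
on $[0,t+h]$. Thus $\mu(W)=b+w$, and every subinterval of $W$ of length $h$ has mass at least $w$.

If $W$ meets both $A$ and $B$, it contains an interval of length $h$ missing both. If it does not,
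then $\mu(W\cap(A\cup B))\leq b$. In either case
$$
1-a-b\geq w\ ,\qquad\text{that is,}\qquad a\leq\int_{t+h}^1\sigma\ .
$$

Let $Ce^{-\gamma s}$ agree with $\sigma$ at $t$ and $t+h$. By log-concavity it is at most $\sigma$
between these points and at least $\sigma$ elsewhere. Therefore
$$
ae^\gamma+b\leq C\int_{t+h-1}^te^{-\gamma s}\,ds
=Ce^{-\gamma(t+h/2)}\int_{h/2}^{1-h/2}e^{\gamma r}\,dr
\leq\frac wh\,(1-h)\,Z(\gamma)\ .
$$
The last step uses, once for each factor, that the average of a convex function over an interval with
fixed center is non-decreasing in the length. So $J(a,b)\leq\frac{1-h}{h}\,(1-a-b)$.
\end{proof}

\section{Remarks} \label{sec:remarks}

For the uniform distribution, \cite{Mon} also gives a stronger bound which depends on the dimension.
We do not reprove that result. It requires a density on the segment whose $(n-1)$-th root is concave,
and multiplication by $1\pm\ell$ does not preserve this property. The proof of Lemma
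\ref{lem:segment} is short because log-concave functions are closed under products. For the
dimension-dependent bound one can use the hyperplane cuts of \cite{FG1,LS} instead.

\end{document}
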